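\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\db}{\bar{\partial}}
\newcommand{\I}{\sqrt{-1}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[Chern number inequalities on K\"ahler hyperbolic manifolds]{A short proof of the Chern number inequalities on K\"ahler hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of P. Li's Chern number inequalities for K\"ahler hyperbolic manifolds, including their equality cases. Gromov's theorem on $L^2$-Hodge numbers is not assumed, nor is any $L^2$-index theorem. The proof uses a single line of twisted Dolbeault operators on the universal covering. Along this line the Akizuki--Nakano identity gives a spectral gap, and the local Riemann--Roch theorem gives a nonzero kernel. The same argument covers K\"ahler non-elliptic manifolds.
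\end{abstract}

\maketitle

\section{Introduction}
A conjecture attributed to Hopf predicts that the Euler characteristic of a closed negatively curved manifold of real dimension $2n$ has sign $(-1)^n$. Gromov (\cite{Gr}) proved it for K\"ahler metrics. He worked in the larger class of \emph{K\"ahler hyperbolic} manifolds and showed that
\begin{equation}\label{sign}
(-1)^{n-p}\chi^p(M)\geq1,\qquad 0\leq p\leq n,
\end{equation}
where $\chi^p(M)$ is the Euler characteristic of the sheaf of holomorphic $p$-forms. P. Li (\cite{Li}) turned this into $[\frac n2]+1$ Chern number inequalities and described their equality cases. His deduction, recently extended by Li and Ren (\cite{LR}), is brief, because the difficulty lies in (\ref{sign}).

The known route to (\ref{sign}) has three stages (\cite{Gr}; see also \cite[Ch.~8]{Ba} and \cite{BDET}). First, $L^2$-Hodge theory and the Lefschetz isomorphism give a spectral gap on the universal covering outside the middle degree; a recent quantitative account is \cite{CCL}. Second, Atiyah's $L^2$-index theorem (\cite{At}) identifies the left side of (\ref{sign}) with a von Neumann dimension. Third, this dimension is shown to be nonzero by twisting with a line bundle of small curvature, after Vafa and Witten (\cite{VW}). This stage needs a further index theorem, for an extension of the fundamental group by a circle.

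\emph{The purpose} of this article is to prove Li's theorem, (\ref{sign}) included, with much less. We observe that the twisted operators $D_t=D_0+tB$ of the third stage also do the work of the first. Outside the middle degree, and for $t$ of the right sign, the Akizuki--Nakano identity bounds $D_t$ below by $\sqrt{|t|}$. Since $D_t-D_0$ has size $O(|t|)$, the operator $D_0$ is bounded below there too. No Lefschetz or Hodge decomposition is involved. The two index theorems are then replaced by one rearrangement of a series of nonnegative terms, followed by the local Riemann--Roch theorem for compact manifolds. This needs no group extension, no dimension theory and no large-time limit of heat kernels.

Several ideas below are borrowed. The family $D_t$ and the perturbation argument for non-vanishing are Gromov's. The trace is Atiyah's, and the cancellation of the nonzero spectrum is that of McKean and Singer (\cite{MS}). Heat kernel proofs of twisted index theorems, using the same ``magnetic translations'', are known; see Marcolli and Mathai (\cite{MM}). The closest precedents we know for our gap estimate are the proofs of Donnelly--Fefferman type theorems (\cite{DF}) by a change of weight, as in \cite{BC} and \cite[Appendix~A]{Ma}. They use a potential function, whereas we use only a primitive of the K\"ahler form. The passage from (\ref{sign}) to Chern numbers is Li's.

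\section*{Outline of this article}
Section \ref{s2} contains the statements. Section \ref{s3} derives the formulas for the $\chi_y$-genus that they involve. Section \ref{s4} lists the three classical analytic facts we quote and proves two lemmas on the operators $D_t$. The theorems are deduced in Section \ref{s5}.

\section{Main results}\label{s2}
Throughout, $M$ is a compact connected K\"ahler manifold of complex dimension $n\geq1$, and $X$ is its universal covering, with deck group $\Gamma$. Forms on $M$ and their lifts to $X$ are denoted by the same letters. One calls $M$ \emph{K\"ahler hyperbolic} if it has a K\"ahler form $\omega$ such that
\[
\omega=d\beta\quad\text{on }X
\]
for a smooth bounded $1$-form $\beta$. One calls $M$ \emph{K\"ahler non-elliptic} if the bound is relaxed to $|\beta|\leq C(1+\rho)$, where $\rho$ is the distance to a base point. Taking real parts, we may assume that $\beta$ is real.

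Put $\chi^p(M)=\sum_q(-1)^qh^{p,q}(M)$ and expand the $\chi_y$-genus at $y=-1$:
\[
\chi_y(M):=\sum_{p=0}^n\chi^p(M)\,y^p=\sum_{j=0}^nK_j[M]\,(y+1)^j .
\]
Each $K_j$ is a universal polynomial of weight $n$ in the Chern classes. Following \cite{Li}, set $A_i:=(-1)^nK_{2i}$.

\begin{theorem}[{\cite[Thm 2.1]{Li}}]\label{main}
If $M$ is K\"ahler hyperbolic, then
\begin{equation}\label{ineq}
A_i[M]\geq(-1)^nA_i[\CP^n]=\binom{n+1}{2i+1},\qquad 0\leq i\leq\Big[\frac n2\Big].
\end{equation}
The $A_i$ are computed by the algorithm of Section \ref{s31}. Multiplied by $1$, $12$ and $5760$ respectively, the inequalities with $i=0,1,2$ are
\begin{gather*}
(-1)^nc_n[M]\geq n+1,\\
(-1)^n\Big[\frac{n(3n-5)}2c_n+c_1c_{n-1}\Big][M]\geq2(n-1)n(n+1),\\
\begin{split}
(-1)^n\Big[&n(15n^3-150n^2+485n-502)c_n+4(15n^2-85n+108)c_1c_{n-1}\\
&+8(c_1^2+3c_2)c_{n-2}-8(c_1^3-3c_1c_2+3c_3)c_{n-3}\Big][M]\geq5760\binom{n+1}5 .
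\end{split}
\end{gather*}
Moreover:
\begin{enumerate}
\item a compact ball quotient with $\chi^0=(-1)^n$ gives equality for every $i$;
\item equality holds for a given $i$ exactly when $\chi^p(M)=(-1)^{n-p}$ for $2i\leq p\leq n$;
\item for $i\leq[\frac{n+1}4]$, equality holds exactly when $\chi_y(M)=(-1)^n\chi_y(\CP^n)$.
\end{enumerate}
\end{theorem}

Assertion (1) is the sense in which \cite{Li} calls the inequalities optimal. The companion result of \cite{Li}, which there rests on the vanishing theorem of Cao--Xavier and Jost--Zuo (\cite{CX}, \cite{JZ}), takes only a few more lines.

\begin{theorem}\label{second}
If $M$ is K\"ahler non-elliptic, then $A_i[M]\geq0$ for $0\leq i\leq[\frac n2]$.
\end{theorem}

\begin{remark}
The statement of this result in the arXiv version of \cite{Li} carries an extra factor $(-1)^n$. The proof given there yields the form above.
\end{remark}

\section{The $\chi_y$-genus and ball quotients}\label{s3}
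The results of this section are classical (\cite{Hi}, \cite{LW}, \cite{Sa}). We include the short derivations.

\subsection{The expansion at $y=-1$}\label{s31}
Let $x_1,\ldots,x_n$ be the Chern roots of $M$ and put $z=y+1$. The Hirzebruch--Riemann--Roch theorem states that $\chi^p(M)=\int_M\td(M)\ch(\Omega^p_M)$, that is,
\[
\chi_y(M)=\int_M\prod_{k=1}^n\frac{x_k(1+ye^{-x_k})}{1-e^{-x_k}}=\int_M\prod_{k=1}^n\Big(x_k+\frac{zx_k}{e^{x_k}-1}\Big).
\]
Replacing each $x_k$ by $zx_k$ and dividing each factor by $z$ does not change the part of degree $n$. The factors become
\[
x+\frac{zx}{e^{zx}-1}=1+\Big(1-\frac z2\Big)x+b_2z^2x^2+b_4z^4x^4+\cdots,
\]
where $b_2=\frac1{12}$, $b_4=-\frac1{720},\ldots$ are the even Taylor coefficients of $x/(e^x-1)$.

For a partition $\lambda$ with even parts and $|\lambda|\leq n$, put $b_\lambda=\prod_rb_{\lambda_r}$. Let $m_\lambda$ be the monomial symmetric function whose exponents are the parts of $\lambda$ followed by $n-|\lambda|$ ones; thus $m_\emptyset=c_n$. Multiplying out gives $\chi_y(M)=\sum_\lambda b_\lambda z^{|\lambda|}(1-\frac z2)^{n-|\lambda|}m_\lambda[M]$, so
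\begin{equation}\label{Kj}
K_j=\sum_{|\lambda|\leq j}b_\lambda\binom{n-|\lambda|}{j-|\lambda|}\Big(-\frac12\Big)^{j-|\lambda|}m_\lambda .
\end{equation}
The usual recursion for symmetric polynomials (subtract the product of the $c_r$ with the same leading monomial, and repeat) now writes every $K_j$ in Chern classes. In particular $K_0=c_n$, and for $n\geq2$ and $n\geq4$ respectively,
\begin{align*}
12K_2&=3\tbinom n2c_n+m_{(2)},\\
5760K_4&=360\tbinom n4c_n+120\tbinom{n-2}2m_{(2)}+40m_{(2,2)}-8m_{(4)} .
\end{align*}
Comparing monomials, we find
\begin{align*}
m_{(2)}&=c_1c_{n-1}-nc_n,\\
m_{(2,2)}&=c_2c_{n-2}-(n-2)m_{(2)}-\tbinom n2c_n,\\
m_{(4)}&=(c_1^3-3c_1c_2+3c_3)c_{n-3}-(c_1^2-2c_2)c_{n-2}+m_{(2)},
\end{align*}
where the two brackets in the last line are $\sum x_k^3$ and $\sum x_k^2$. Substitution gives the three expressions displayed in Theorem \ref{main}.

\subsection{Ball quotients}
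Let $M$ be a compact ball quotient. Give $M$ and $\CP^n$ the metrics of constant holomorphic sectional curvature $-1$ and $1$. In unitary frames their curvature tensors are constant and opposite. By the Chern--Weil formulas, each Chern number of $M$ is therefore $v$ times that of $\CP^n$, where $v=(-1)^n\Vol(M)/\Vol(\CP^n)$. Hence $\chi_y(M)=v\chi_y(\CP^n)$. Since $\chi_y(\CP^n)=\sum_{p=0}^n(-y)^p$, setting $y=0$ identifies $v$, and we obtain this case of Hirzebruch's proportionality principle:
\begin{equation}\label{ball}
\chi_y(M)=\chi^0(M)\,\chi_y(\CP^n).
\end{equation}

\section{Twisted Dolbeault operators}\label{s4}
In this section $\omega=d\beta$ on $X$, with no growth condition on the real form $\beta$.

\subsection{Notation and quoted facts}
Fix $p$, and let $H$ be the Hilbert space of square integrable sections of $\bigoplus_q\Lambda^{p,q}$ over $X$. Write $H=H^+\oplus H^-$, where $H^+$ collects the types with $p+q-n$ even and $H^-$ those with $p+q-n$ odd. Let $P_\pm$ be the orthogonal projections.

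For $t\in\mathbb{R}$, let $L_t$ be the trivial Hermitian line bundle on $X$ with the unitary connection $d-\I\,t\beta=\partial_t+\db_t$. Its curvature satisfies $\I\,\Theta=t\omega$, which has type $(1,1)$. So $L_t$ is holomorphic and this is its Chern connection. The Dolbeault operator of $\Omega^p_X\otimes L_t$ is
\[
D_t:=\db_t+\db_t^{\,*}=D_0+tB,
\]
where $B$ is the sum of $-\I\,\beta^{0,1}\wedge$ and its adjoint. Pointwise, $|Bu|=|\beta^{0,1}|\,|u|$. The operator $D_t$ exchanges the two parities, and $D_t^2$ preserves the type.

We quote three facts.
\begin{enumerate}
\item[(a)] (Akizuki--Nakano; \cite[Ch.~VII, \S1]{De}.) On $(p,q)$-forms with values in a Hermitian line bundle with $\I\,\Theta=t\omega$,
\[
\db_t\db_t^{\,*}+\db_t^{\,*}\db_t=\partial_t\partial_t^*+\partial_t^*\partial_t+t(p+q-n).
\]
\item[(b)] (Chernoff, \cite{Ch}.) On a complete K\"ahler manifold, the Dolbeault operator $D$ of a Hermitian holomorphic bundle is essentially self-adjoint on smooth compactly supported forms, and $e^{\I\,rD}$ enlarges supports by a distance of at most $|r|$.
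\item[(c)] (Local Riemann--Roch theorem; Patodi \cite{Pa}, \cite[Ch.~4]{BGV}.) Let $D$ be the Dolbeault operator of a Hermitian holomorphic bundle $E$ on a compact K\"ahler manifold, and let $k_s^q$ be the kernel of $e^{-sD^2}$ on $E$-valued $(0,q)$-forms. As $s\to0$, the form $\sum_q(-1)^q\tr k^q_s(x,x)\,dV$ converges uniformly to the top-degree part of the Chern--Weil form $\td\cdot\ch(E)$.
\end{enumerate}
From now on $D_t$ denotes the self-adjoint closure given by (b).

The limit in (c) is local, so it holds for $D_t$ uniformly on compact subsets of $X$. We recall the standard reason (\cite{CGT}). Identify a small ball about $x_0\in X$ with its image in $M$, and write $\omega=\I\,\partial\db\varphi$ there. On this ball $L_t$ is isomorphic to the trivial holomorphic bundle with metric $e^{-t\varphi}$, since the curvatures agree. After cutting off $\varphi$, we see that near $x_0$ the operator $D_t$ coincides with a Dolbeault operator $D'$ on $M$. Split
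\[
e^{-s\lambda^2}=(4\pi s)^{-1/2}\int_{\mathbb{R}}e^{-r^2/4s}e^{\I\,r\lambda}\,dr=f_s(\lambda)+g_s(\lambda),
\]
where $f_s$ is obtained by inserting a smooth cutoff of small support, equal to $1$ near $r=0$. By (b), the kernels of $f_s(D_t)$ and $f_s(D')$ agree near $(x_0,x_0)$. For each $N$ we have $\sup_\lambda(1+\lambda^2)^N|g_s(\lambda)|\to0$ as $s\to0$. By interior elliptic estimates, the kernels of $g_s(D_t)$ and $g_s(D')$ thus tend to zero uniformly near $(x_0,x_0)$, as required.

\subsection{A lower bound}
\begin{lemma}\label{gap}
Every smooth compactly supported $(p,q)$-form $u$ on $X$ satisfies
\begin{equation}\label{pq}
|p+q-n|\,\|u\|^2\leq4\|D_0u\|\,\|Bu\|.
\end{equation}
Consequently, every smooth compactly supported $u\in H^-$ satisfies
\begin{equation}\label{odd}
\|u\|^2\leq4\|D_0u\|\,\|Bu\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $k=p+q-n\neq0$. By (a), $\|D_tu\|^2\geq tk\|u\|^2$. Take $t=r^2\sgn k$. Then
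\[
r\sqrt{|k|}\,\|u\|\leq\|D_tu\|\leq\|D_0u\|+r^2\|Bu\|\qquad\text{for all }r\in\mathbb{R}.
\]
The discriminant of this quadratic inequality in $r$ is nonpositive, which is (\ref{pq}).

If $u=\sum_qu_q\in H^-$, then $|p+q-n|\geq1$ for each component. Since $D_0^2$ and $B^2$ preserve the type, $\|D_0u\|^2=\sum\|D_0u_q\|^2$ and $\|Bu\|^2=\sum\|Bu_q\|^2$. Summing (\ref{pq}) over $q$ and applying the Cauchy--Schwarz inequality gives (\ref{odd}).
\end{proof}

\begin{remark}
The Hodge Laplacian is $\Delta=2D_0^2$, and $|\beta|^2=2|\beta^{0,1}|^2$. For bounded $\beta$, inequality (\ref{pq}) therefore gives
\[
\langle\Delta u,u\rangle\geq\frac{(p+q-n)^2}{4\sup|\beta|^2}\,\|u\|^2 .
\]
For functions this is the sharp bound of Cho, Choi and Lee (\cite[Thm 1.3]{CCL}). For forms with $|p+q-n|\geq2$ it improves \cite[Thm 1.2]{CCL}, where the constant in place of $(p+q-n)^2/4$ is at most $1/4$.
\end{remark}

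\subsection{Counting the kernel}
Choose a relatively compact Borel set $F\subset X$ whose $\Gamma$-translates partition $X$. Let $(e_j)$ be an orthonormal basis of the subspace of $H$ consisting of forms that vanish outside $F$. For a bounded operator $T\geq0$ on $H$, put
\[
\tau(T):=\sum_j\langle Te_j,e_j\rangle\in[0,\infty].
\]
Let $\Pi_t$ be the orthogonal projection onto $\ker D_t$; it commutes with $P_\pm$. Finally, put
\[
I(t):=(-1)^{n-p}\int_M\td(M)\ch(\Omega^p_M)\,e^{t\omega/2\pi}.
\]
Then $I(0)=(-1)^{n-p}\chi^p(M)$. Also, $I$ is a \emph{nonzero polynomial}, because its coefficient of $t^n$ is $\pm\binom np\int_M\omega^n/\big((2\pi)^nn!\big)$.

\begin{lemma}\label{count}
For every $t\in\mathbb{R}$, the numbers $\tau(\Pi_tP_\pm)$ are finite and
\[
I(t)=\tau(\Pi_tP_+)-\tau(\Pi_tP_-).
\]
Moreover, $\tau(\Pi_t)=0$ only if $\Pi_t=0$.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$ the form $\gamma^*\beta-\beta$ is closed, hence equal to $df_\gamma$ for a real function $f_\gamma$. The unitary operator
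\[
U_\gamma u:=e^{-\I\,tf_\gamma}\,\gamma^*u
\]
preserves the type and commutes with $\db_t$. So it commutes with $P_\pm$ and with every bounded Borel function of $D_t$. As the translates of $F$ partition $X$, both $(U_\gamma e_j)_{\gamma,j}$ and $(U_\gamma^{-1}e_j)_{\gamma,j}$ are orthonormal bases of $H$. If a bounded operator $T$ commutes with all the $U_\gamma$, Parseval's identity gives
\begin{equation}\label{swap}
\tau(T^*T)=\sum_{j,k,\gamma}|\langle Te_j,U_\gamma e_k\rangle|^2=\sum_{j,k,\gamma}|\langle U_\gamma^{-1}e_j,T^*e_k\rangle|^2=\tau(TT^*).
\end{equation}
If $\tau(T^*T)=0$, then $TU_\gamma e_j=U_\gamma Te_j=0$ for all $\gamma$ and $j$, so $T=0$. With $T=\Pi_t$ this proves the last assertion.

The self-adjoint operator $S=\sgn(D_t)$, with $\sgn0=0$, is an odd function of $D_t$. Hence $SP_+=P_-S$, and $S^2=1-\Pi_t$. For $s>0$ take $T=Se^{-sD_t^2/2}P_+$. Then
\[
e^{-sD_t^2}P_+=\Pi_tP_++T^*T,\qquad e^{-sD_t^2}P_-=\Pi_tP_-+TT^* .
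\]
Let $k_s$ be the smooth kernel of $e^{-sD_t^2}$. The number $\tau(e^{-sD_t^2}P_\pm)$ is the squared Hilbert--Schmidt norm of $e^{-sD_t^2/2}P_\pm1_F$. By the semigroup law it equals $\int_F\tr\big(k_s(x,x)P_\pm\big)\,dV$, which is finite. So all the terms above have finite $\tau$, and (\ref{swap}) gives
\[
\tau(\Pi_tP_+)-\tau(\Pi_tP_-)=\int_F\tr\big(k_s(x,x)(P_+-P_-)\big)\,dV .
\]
Now let $s\to0$ and apply (c) with $E=\Omega^p_X\otimes L_t$. Since $\ch(L_t)=e^{t\omega/2\pi}$, the limiting form is lifted from $M$, and the right side tends to $I(t)$.
\end{proof}

\section{Proofs of main results}\label{s5}
Write $a_p:=(-1)^{n-p}\chi^p(M)\in\mathbb{Z}$.

\subsection{Proof of Theorem \ref{main}}
\begin{proposition}[Gromov]\label{positive}
If $M$ is K\"ahler hyperbolic, then $a_p\geq1$ for $0\leq p\leq n$.
\end{proposition}

\begin{proof}
Here $B$ is bounded and nonzero, so all the $D_t$ have the same domain. Put $c=1/(4\|B\|)$. By (\ref{odd}) and (b),
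\begin{equation}\label{below}
\|D_0u\|\geq c\|u\|\qquad\text{for }u\in H^-\cap\Dom D_0 .
\end{equation}
Thus $\Pi_0P_-=0$, and Lemma \ref{count} gives $a_p=I(0)=\tau(\Pi_0)\geq0$.

Suppose that $a_p=0$. Then $\Pi_0=0$, so $S=\sgn(D_0)$ is unitary. It commutes with $D_0$ and maps $H^+$ to $H^-$. For $u\in H^+\cap\Dom D_0$ we get
\[
\|D_0u\|=\|D_0Su\|\geq c\|Su\|=c\|u\|.
\]
Since $D_0$ sends the two parities to orthogonal subspaces, (\ref{below}) now holds on all of $\Dom D_0$. Therefore $\|D_tu\|\geq(c-|t|\,\|B\|)\|u\|$, and $\Pi_t=0$ for all small $|t|$. By Lemma \ref{count} the nonzero polynomial $I$ vanishes on an interval, which is absurd. So the integer $a_p$ is positive.
\end{proof}

With $z=y+1$ we have $(-1)^n\chi_y(M)=\sum_pa_p(1-z)^p$. The coefficient of $z^{2i}$ gives
\begin{equation}\label{sum}
A_i[M]=\sum_{p=2i}^n\binom p{2i}a_p .
\end{equation}
Likewise $\chi_y(\CP^n)=\sum_p(1-z)^p$ gives
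\[
(-1)^nA_i[\CP^n]=\sum_{p=2i}^n\binom p{2i}=\binom{n+1}{2i+1}.
\]
Proposition \ref{positive} now yields (\ref{ineq}), with equality exactly when $a_p=1$ for all $p\geq2i$. This is assertion (2). The explicit formulas were obtained in Section \ref{s31}.

Serre duality gives $a_p=a_{n-p}$. If $4i\leq n+1$ and $p<2i$, then $n-p\geq2i$. In this range of $i$, equality therefore means that $a_p=1$ for every $p$, that is, $\chi_y(M)=(-1)^n\chi_y(\CP^n)$. This is assertion (3). Finally, (\ref{ball}) shows that a compact ball quotient with $\chi^0=(-1)^n$ has $a_p=1$ for every $p$, which proves (1). \qed

\subsection{Proof of Theorem \ref{second}}
Let $u\in H^-$ satisfy $D_0u=0$; by ellipticity $u$ is smooth. For $R\geq1$ choose a smooth function $0\leq\phi\leq1$ with $\phi=1$ on $\{\rho\leq R\}$, $\phi=0$ on $\{\rho\geq2R\}$ and $|d\phi|\leq2/R$. Then
\[
\|D_0(\phi u)\|\leq\frac2R\,\|u\|_{L^2(\rho\geq R)},\qquad\|B(\phi u)\|\leq3CR\,\|u\| .
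\]
By (\ref{odd}), $\|\phi u\|^2\leq24C\,\|u\|\,\|u\|_{L^2(\rho\geq R)}$. Letting $R\to\infty$ gives $u=0$. Hence $\Pi_0P_-=0$, and Lemma \ref{count} gives $a_p=\tau(\Pi_0)\geq0$ for each $p$. The theorem follows from (\ref{sum}). \qed

\end{document}
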